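# Verma-type Modules for Quantum Kac-Moody Algebras and their Irreducible Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra and $S$ an arbitrary closed partition of its root system. We lift the triangular decomposition of $\mathfrak g$ defined by $S$ to $U_q(\mathfrak g)$, and deduce that every Verma-type module $M_S(\lambda)$ has a flat quantum deformation $M^q_S(\lambda)$. For integral $\lambda$, the weight multiplicities survive every specialization of $q$. When $\mathfrak g$ is affine, twisted or not, we show that the irreducible quotient of $M^q_S(\lambda)$ is also a flat deformation of its classical counterpart, at every level including zero.

## Introduction

The root system of an infinite-dimensional Kac-Moody algebra can be divided into two opposite closed sets in essentially different ways. Each such partition gives a Borel subalgebra, and hence a family of induced modules, called modules of Verma-type. Their weight spaces are usually infinite-dimensional. For affine algebras, the partitions were classified by Jakobsen and Kac [JK] and by Futorny [Fu1]. The modules are well understood at non-zero level [Co, Fu4], and at level zero for the imaginary partition [Fu2] or for weights in general position [Fu3].

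For the standard partition, highest weight theory is unchanged by quantization. Lusztig [Lu1] proved that integrable irreducible modules keep their characters. Etingof and Kazhdan [EK] proved this for all irreducible highest weight modules, answering a question of Drinfeld.

Less is known for other partitions. After the case of $A_1^{(1)}$ was settled in [CFKM], Futorny, Grishkov and Melville [FGM] proved that Verma-type modules with integral highest weight over untwisted affine algebras can be deformed with their weight structure intact. Later work has concentrated on the imaginary partition. In the untwisted case, a PBW basis adapted to it was found in [CFM], and induction from other Heisenberg modules was studied in [FHW, FT]. Recently Arias, Futorny and Misra [AFM] proved the deformation theorem for the imaginary partition in the twisted case.

The deformation theorems in these papers rest on explicit root vectors for quantum affine algebras. Both [FGM] and [AFM] identify the lack of a general PBW theorem for nonstandard partitions as an obstacle. We prove such a theorem for every symmetrizable Kac-Moody algebra and every closed partition, and obtain the deformation theorem in the same generality (Theorem 4.2). It holds for all complex highest weights when $q$ is formal. For integral highest weights it holds over $\mathbb Z[q,q^{-1}]$, and so covers roots of unity and positive characteristic.

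The method is to factorize the identity map of a graded Hopf algebra under convolution, using Atkinson's recursion [At]. The resulting subalgebras are defined by conditions on the coproduct. In this they follow the slope subalgebras of quantum loop algebras (see [N]) and the Harder-Narasimhan factorization in the positive half of a quantum group [R].

We then turn to irreducible quotients. For all affine algebras, all closed partitions and all highest weights, we prove that the irreducible quantum module is a flat deformation of the irreducible classical one (Theorem 6.3). This extends the theorem of [EK], which we use, to every Borel subalgebra of an affine algebra. It also determines the irreducible quotients at level zero, where [FGM] and [AFM] reach only the imaginary partition with all $\lambda(h_i)\ne0$, $i\neq 0$. In indefinite type our result on irreducible quotients is only partial (Theorem 7.1).

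Section 1 fixes notation and states the results we quote. Section 2 shows that every closed partition comes from a total order. Section 3 constructs the triangular decompositions, and Section 4 proves the deformation theorem. Section 5 compares the top layers of the irreducible quotients. Sections 6 and 7 treat these quotients in affine and indefinite type.

## 1. Preliminaries

**1.1.** Let $\mathfrak g$ be the complex Kac-Moody algebra of a generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with $(d_ia_{ij})$ symmetric for positive integers $d_i$. We write $\mathfrak h$, $\alpha_i$, $h_i$, $Q$, $W$ for the Cartan subalgebra, simple roots, simple coroots, root lattice and Weyl group. The sets of roots, positive roots and positive imaginary roots are $\Phi$, $\Phi_+$ and $\Phi_+^{im}$. Fix a lattice $P^\vee\subset\mathfrak h$ of full rank, containing the $h_i$, whose dual lattice $P$ contains $Q$.

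The invariant form is normalized by $(\mu|\alpha_i)=d_i\mu(h_i)$. For $x\in\mathfrak g_\beta$ and $y\in\mathfrak g_{-\beta}$ we have $[x,y]=(x|y)h_\beta$, where $\mu(h_\beta)=(\mu|\beta)$. There is an antilinear anti-involution $x\mapsto x^*$, exchanging $\mathfrak g_\beta$ and $\mathfrak g_{-\beta}$, such that $\|x\|^2=(x|x^*)$ is positive definite on each root space [K, Theorem 11.7].

**1.2.** We treat two settings together.

- $\mathbb A=\mathbb C[q]_{(q-1)}$, and highest weights lie in $P$.
- $\mathbb A=\mathbb C[[\hbar]]$ with $q=e^\hbar$, and highest weights are arbitrary in $\mathfrak h^*$.

Let $\mathbb K$ be the fraction field of $\mathbb A$. Let $U=U_q(\mathfrak g)=U^-U^0U^+$ be the quantum group over $\mathbb K$, with generators $E_i,F_i,K_h$ ($h\in P^\vee$). Put $K_i=K_{d_ih_i}$, and $K_\nu=\prod K_i^{c_i}$ for $\nu=\sum c_i\alpha_i$. The algebra $U$ is a $Q$-graded Hopf algebra with coradical $U^0$ and
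$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
The algebra involution $\omega$ given by $E_i\leftrightarrow F_i$, $K_h\mapsto K_{-h}$ reverses the coproduct. The subspaces
$$U_{(n)}=\sum_{\operatorname{ht}\nu+\operatorname{ht}\nu'\le n}U^-_{-\nu}U^0U^+_{\nu'}$$
form a Hopf algebra filtration. A vector has weight $\mu$ if each $K_h$ acts on it by $q^{\mu(h)}$.

**1.3.** Let $U_{\mathbb A}$ be the $\mathbb A$-subalgebra generated by $E_i,F_i,K_h$ and $(K_h-1)/(q-1)$. Let $U_{\mathcal Z}$ be Lusztig's divided power form over $\mathcal Z=\mathbb Z[q,q^{-1}]$. For $R=\mathbb A$ or $\mathcal Z$, the following facts are standard [HK, Chapter 3; Lu1; Lu2].

The form $U_R$ is graded and stable under the Hopf operations. We have $U_R=U_R^-U_R^0U_R^+$, where the factors are the intersections of $U_R$ with $U^-,U^0,U^+$. The modules $U_R^\pm$ have homogeneous bases which are also $\mathbb K$-bases of $U^\pm$. The character of $U^0$ given by a weight, assumed integral if $R=\mathcal Z$, maps $U_R^0$ to $R$. Finally,
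$$U_{\mathbb A}/(q-1)U_{\mathbb A}\cong U(\mathfrak g)$$
as Hopf algebras.

The $\mathbb A$-module $U_{\mathbb A}$ is free. Indeed, $U^0_{\mathbb A}$ is a tensor product of algebras $\mathbb A[K^{\pm1},z]$ with $z=(K-1)/(q-1)$, and each has the basis $K^{-\lfloor n/2\rfloor}z^n$, $n\ge0$.

**1.4.** We use the Drinfeld pairing $\tau$ between the subalgebras generated by $E_i,K_i^{\pm1}$ and by $F_i,K_i^{\pm1}$ [T, §2.1]. It pairs only opposite weights, and in Sweedler's notation it satisfies
$$\tau(x,yy')=\sum\tau(x_{(1)},y')\,\tau(x_{(2)},y),\tag{1}$$
$$\sum\tau(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}=\sum y_{(1)}x_{(1)}\,\tau(x_{(2)},y_{(2)}).\tag{2}$$
Also $\tau(1,1)=1$, and $\tau(xK_\nu,y)=\tau(x,yK_\nu)=\tau(x,y)$ for $x\in U^+$, $y\in U^-$.

On each $U^+_\nu$, the form $\langle x,x'\rangle=\tau(x,\omega x')$ is a non-zero multiple of Lusztig's symmetric form. The latter has an almost orthonormal basis [Lu2, Theorem 14.2.3]. Hence $\langle x,x\rangle\ne0$ for every non-zero $x\in U^+_\nu$ defined over $\mathbb Q(q)$.

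**1.5.** We need the theorem of Etingof and Kazhdan in the following form. Let $(m_{ab})$ be any finite symmetric integer matrix, and let $\ell_a\in\mathbb C$. Consider the rules
$$X_av=0,\qquad k_av=q^{\ell_a}v,\qquad k_aY_b=q^{-m_{ab}}Y_bk_a,\qquad [X_a,Y_b]=\delta_{ab}\frac{k_a-k_a^{-1}}{q-q^{-1}}.$$
If the words $\mathbf a,\mathbf b$ are rearrangements of a given word, these rules give $X_{\mathbf a}Y_{\mathbf b}v=G_q(\mathbf a,\mathbf b)v$ for a scalar $G_q(\mathbf a,\mathbf b)$.

*The matrix $G_q$ has the same rank as its classical limit $G_1$.*

These ranks are weight multiplicities of the irreducible highest weight modules over the contragredient Lie algebra of $(m_{ab})$ and over its quantization. Their equality is [EK, Theorem 4.2 and Corollary 4.3].

## 2. Verma-type modules for Kac-Moody algebras

A *closed partition* is a set $S$ with $\Phi=S\sqcup(-S)$ and $(S+S)\cap\Phi\subset S$. In finite and affine type the next statement is known; see [DFG].

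**Proposition 2.1.** *For every closed partition $S$ there is a total order on the group $Q$ such that $S=\{\beta\in\Phi\mid\beta>0\}$.*

*Proof.* A partial order on a torsion-free abelian group extends to a total order. So it suffices to show that no non-empty sum of elements of $S$ vanishes.

Suppose $\beta_1+\dots+\beta_r=0$ is a shortest such sum. Then no $\beta_j+\beta_k$ with $j\neq k$ lies in $\Phi\cup\{0\}$. If $\beta_j$ were real, we would have $(\beta_j|\beta_k)<0$ for some $k$, and hence $\beta_j+\beta_k\in\Phi\cup\{0\}$. So all terms are imaginary, and the relation reads
$$\gamma_1+\dots+\gamma_s=\gamma_1'+\dots+\gamma'_t,\qquad \gamma_j\in S\cap\Phi_+^{im},\quad\gamma_k'\in(-S)\cap\Phi^{im}_+ .$$

By [K, Theorem 5.4], $\Phi_+^{im}$ consists of the $W$-conjugates of those non-zero $\gamma\in\sum\mathbb Z_{\ge0}\alpha_i$ which have connected support and satisfy $(\gamma|\alpha_i)\le0$ for all $i$. After conjugating $S$, we may assume that $\gamma_1$ satisfies these inequalities. Let $C$ be its support, and let $D$ be the support of some $\gamma_j$ with $j\ge2$.

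If $(\gamma_1|\gamma_j)\ne0$, then every conjugate of $\gamma_1+\gamma_j$ is positive and has connected support. A conjugate of least height is then a root, which is excluded. Thus $(\gamma_1|\alpha_i)=0$ for all $i\in D$. In particular, $D$ contains no vertex outside $C$ adjacent to $C$. So either $D\subset C$, or $D$ is disjoint from $C$ and not adjacent to it.

Suppose $D\subset C$. Write $\gamma_1=\eta+\eta'$, with supports $D$ and $C\setminus D$. Then $(\eta|\alpha_i)=-(\eta'|\alpha_i)\ge0$ for $i\in D$. Since $D$ is not of finite type, [K, Theorem 4.3] shows that $D$ is affine and that all these numbers vanish. Hence $D=C$, and $\gamma_1,\gamma_j$ are positive multiples of its null root. Their sum is a root, which is again excluded.

Therefore $C$ is a connected component of the support of $\sum\gamma_j$, and $\gamma_1$ is the sum of the $\gamma'_k$ supported in $C$. Minimality gives $s=1$. By symmetry $t=1$, contradicting $S\cap(-S)=\emptyset$. ∎

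Put $\mathfrak n_{\pm S}=\bigoplus_{\beta\in S}\mathfrak g_{\pm\beta}$. The *Verma-type module* is
$$M_S(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak h\oplus\mathfrak n_S)}\mathbb C_\lambda ,$$
and $L_S(\lambda)$ denotes its unique irreducible quotient.

An additive map $f$ from $Q$ to a totally ordered abelian group gives a decomposition $\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$, according to the sign of $f$. Put $\mathfrak p=\mathfrak l\oplus\mathfrak u^+$, and write $\mathfrak l=\mathfrak l^-\oplus\mathfrak h\oplus\mathfrak l^+$ according to $\Phi_+$. The set
$$S_f=\{\beta\in\Phi\mid f(\beta)>0\}\cup\{\beta\in\Phi_+\mid f(\beta)=0\}$$
is a closed partition. It is defined by any order which compares first $f$ and then height.

The *top layer* of a module of highest weight $\lambda$ for $S_f$ is the sum of its weight spaces of weights $\lambda-\nu$ with $f(\nu)=0$. The top layer of $L_{S_f}(\lambda)$ is the irreducible $\mathfrak l$-module of highest weight $\lambda$.

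## 3. Verma-type modules for quantum groups

For a closed partition $S$, let $M^q_S(\lambda)$ be the $U$-module generated by a vector $v$ of weight $\lambda$, with relations $U_\beta v=0$ for $\beta\in S$. In the untwisted affine case this is the module of [FGM]. There only the root vectors of weight $\beta\in S$ are required to kill $v$, but by [FGM, Theorem 3.5] no such $\lambda+\beta$ is a weight.

To find the size of $M_S^q(\lambda)$ we need two general results. Gradings in this section are by a totally ordered abelian group, and the ground field is $k$.

Let $C$ be a graded coalgebra whose coradical lies in degree $0$, and let $D$ be a graded algebra. Let $\mathcal E=\mathcal E(C,D)$ be the convolution algebra of degree-preserving maps $C\to D$. For $g\in\mathcal E$, let $g_{<0}$ agree with $g$ in negative degrees and vanish in the others. Define $g_0$, $\mathcal E_{<0}$, $\mathcal E_{\ge0}$ and so on in the same way.

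**Lemma 3.1.** *Every invertible $g\in\mathcal E$ is uniquely a product $a*b$ with $a\in1+\mathcal E_{<0}$ and $b\in\mathcal E_{\ge0}$. Moreover $a^{-1}\in1+\mathcal E_{<0}$ and $b^{-1}\in\mathcal E_{\ge0}$.*

*Proof.* A product of $j+1$ maps that vanish on the coradical vanishes on the $j$-th term of the coradical filtration. This filtration is graded, so the series below are finite on each vector.

Since $g-g_0$ vanishes on the coradical, $g_0$ has the inverse $\sum_j(g^{-1}*(g-g_0))^j*g^{-1}$. Comparing degrees shows that this inverse lies in $\mathcal E_0$. Put $n=g*g_0^{-1}-1$ and
$$e=1-n_{<0}+(n_{<0}*n)_{<0}-((n_{<0}*n)_{<0}*n)_{<0}+\cdots .$$
Then $e=1-(e*n)_{<0}$, so $b=e*g=e*(1+n)*g_0$ lies in $\mathcal E_{\ge0}$. Take $a=e^{-1}=\sum_j(1-e)^j$.

For any such factorization, $b_0$ is invertible and $b\in b_0*(1+\mathcal E_{>0})$. Geometric series give the assertion about inverses. Uniqueness follows from $(1+\mathcal E_{<0})\cap\mathcal E_{\ge0}=\{1\}$. ∎

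Now let $H$ be a graded Hopf algebra whose coradical lies in $H_0$. Define graded subalgebras
$$\begin{aligned}
\mathcal N^-&=\{y\mid\Delta y\in y\otimes1+H\otimes H_{<0}\},\\
\mathcal N^+&=\{x\mid\Delta x\in1\otimes x+H_{>0}\otimes H\},\\
\mathcal P&=\{x\mid\Delta x\in H_{\ge0}\otimes H\}.
\end{aligned}$$
Applying the counit $\varepsilon$ gives $\mathcal N^-\subset k+H_{<0}$, $\mathcal N^+\subset k+H_{>0}$ and $\mathcal P\subset H_{\ge0}$. Let $\mathrm{id}_H=a*b$ be the factorization of Lemma 3.1.

**Proposition 3.2.** *The maps $a$ and $b$ are projections onto $\mathcal N^-$ and $\mathcal P$. Multiplication gives linear isomorphisms $\mathcal N^-\otimes\mathcal P\to H$ and $\mathcal P_0\otimes\mathcal N^+\to\mathcal P$.*

*Proof.* For $g\in\mathcal E(H,H)$ write $g^1(x)=g(x)\otimes1$ and $g^2(x)=1\otimes g(x)$. In $\mathcal E(H,H\otimes H)$ we have
$$(\Delta a)*(\Delta b)=\Delta=a^1*b^1*a^2*b^2 .$$
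Both $b^1*a^2$ and its inverse take values in the subalgebra $D=H_{\ge0}\otimes(k+H_{<0})$. Factor $b^1*a^2=a'*b'$ in $\mathcal E(H,D)$. By uniqueness, $\Delta a=a^1*a'$ and $\Delta b=b'*b^2$. Since $D_{<0}\subset H\otimes H_{<0}$, we obtain $a(H)\subset\mathcal N^-$ and $b(H)\subset\mathcal P$. In particular $H=\mathcal N^-\mathcal P$.

Dually, let $m$ be the multiplication of $H$, and write $g_1=g\otimes\varepsilon$ and $g_2=\varepsilon\otimes g$. In $\mathcal E(H\otimes H,H)$ we have
$$(am)*(bm)=m=a_1*b_1*a_2*b_2 .$$
The subspaces $H_{<0}$ and $H'=H_{\ge0}\cap\ker\varepsilon$ are coideals. Both $b_1*a_2$ and its inverse descend to the coalgebra $C=H/H_{<0}\otimes H/H'$. Factor $b_1*a_2=a''*b''$ in $\mathcal E(C,H)$. Then $am=a_1*a''$ vanishes on $H\otimes H'$, and $bm=b''*b_2$ vanishes on $H_{<0}\otimes H$. That is,
$$a(HH')=0,\qquad b(H_{<0}H)=0.\tag{3}$$

Let $y\in\mathcal N^-$ and $x\in\mathcal P$. Evaluating $\mathrm{id}=a*b$ on them gives $y=a(y)$ and $x=b(x)$. By (3),
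$$(a\otimes b)\Delta(yx)=\sum a(y_{(1)})\otimes b(y_{(2)}x)=y\otimes x .$$
Thus $\mathcal N^-\otimes\mathcal P\to H$ is bijective.

Now apply this result to $H^{op,cop}$ with the reversed order. It gives an isomorphism $\mathcal P^-\otimes\mathcal N^+\to H$, where $\mathcal P^-=\{x\mid\Delta x\in H\otimes H_{\le0}\}$. It also gives a factorization $\mathrm{id}=\tilde b*\tilde a$ into projections onto $\mathcal P^-$ and $\mathcal N^+$. For $x\in\mathcal P$, the elements $\tilde b(x_{(1)})$ have degree $0$, and $\mathcal P^-_0=\mathcal P_0$. Hence $\mathcal P=\mathcal P_0\mathcal N^+$, which completes the proof. ∎

For $f$ as in Section 2, grade $U$ by $f$, and denote the resulting subalgebras by $\mathcal N_f^\pm$ and $\mathcal P_f$. Note that $\omega(\mathcal N_f^+)=\mathcal N_f^-$. Given $S$, fix an order as in Proposition 2.1. When $f$ is the identity map of this ordered group, we write $\mathcal N_S^\pm$ and $\mathcal P_S$.

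**Theorem 3.3.** *For every closed partition $S$, we have $\mathcal P_S=U^0\mathcal N_S^+$, and multiplication $\mathcal N_S^-\otimes U^0\otimes\mathcal N_S^+\to U$ is bijective.*

*Proof.* By Proposition 3.2, we need only show that $(\mathcal P_S)_0\subset U^0$. Write $u\in(\mathcal P_S)_0$ as a sum of terms $u_\nu\in U^-_{-\nu}U^0U^+_\nu$, and take $\nu$ of maximal height with $u_\nu\ne0$. Expand $u_\nu=\sum c_{jhk}\,y_jK_hx_k$ using bases of $U^-_{-\nu}$ and $U^+_\nu$. The components of $\Delta u$ whose first factors have weights $-\nu$ and $\nu$ are
$$\sum c_{jhk}\,y_jK_h\otimes K_hx_k\qquad\text{and}\qquad\sum c_{jhk}\,K_{-\nu}K_hx_k\otimes y_jK_hK_\nu .$$
Both are non-zero. So $-\nu\ge0$ and $\nu\ge0$, and $\nu=0$. ∎

## 4. $\mathbb A$-forms and classical limits

For a subspace $X\subset U$, put $X_R=X\cap U_R$. The maps $a$ and $b$ were built from the identity and the antipode by convolution, truncation, and sums that are finite on each vector. They therefore preserve $U_{\mathbb A}$, $U_{\mathcal Z}$ and each $U_{(n)}$. In particular,
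$$U_R=(\mathcal N_f^-)_R\,(\mathcal P_f)_R\qquad(R=\mathbb A,\ \mathcal Z).\tag{4}$$

The next proposition, together with Theorem 3.3, is the PBW theorem for an arbitrary closed partition.

**Proposition 4.1.** *Let $(y_j)$ be any ordered basis of root vectors of $\mathfrak u^-$, with weights $\beta_j$. Then $y_j$ lifts to an element $Y_j\in(\mathcal N_f^-)_{\mathbb A}\cap U_{(|\operatorname{ht}\beta_j|)}$ of weight $\beta_j$. The ordered monomials in the $Y_j$ form an $\mathbb A$-basis of $(\mathcal N_f^-)_{\mathbb A}$ and a $\mathbb K$-basis of $\mathcal N^-_f$. The same holds for $\mathfrak u^+$ and $\mathcal N_f^+$.*

*Proof.* For $H=U(\mathfrak g)$ we have $U(\mathfrak u^-)\subset\mathcal N^-$ and $U(\mathfrak p)\subset\mathcal P$. Both inclusions are equalities, by Proposition 3.2 and the classical PBW theorem. By uniqueness in Lemma 3.1, the quantum projection $a$ reduces modulo $q-1$ to the classical one.

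It follows that $(\mathcal N_f^-\cap U_{(n)})_{\mathbb A}=a((U_{(n)})_{\mathbb A})$ is a direct summand of the free module $U_{\mathbb A}$, with reduction $U(\mathfrak u^-)\cap U(\mathfrak g)_{(n)}$. Here $U(\mathfrak g)_{(n)}$ is the filtration in which $\mathfrak h$ has degree $0$ and $\mathfrak g_\beta$ has degree $|\operatorname{ht}\beta|$.

This reduction has a finite basis, consisting of the ordered monomials in the $y_j$ of degree at most $n$. So the lifts exist, and the summand is free of the same finite rank. By Nakayama's lemma, the corresponding monomials in the $Y_j$ form a basis of it. Take the union over $n$. For $\mathcal N_f^+$, apply $\omega$. ∎

For a quotient $X$ of $M^q_S(\lambda)$, put $X^R=U_Rv$. The *classical limit* of $X$ is the $\mathfrak g$-module $X^{\mathbb A}/(q-1)X^{\mathbb A}$. We call $X$ a *flat deformation* of its classical limit if the weight spaces of $X^{\mathbb A}$ are free. The two modules then have the same weight multiplicities.

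**Theorem 4.2.** *Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra, $S$ a closed partition, and $\lambda$ a weight as in 1.2.*

1. *$M^q_S(\lambda)$ is a free $\mathcal N_S^-$-module on $v$.*
2. *$M^q_S(\lambda)$ is a flat deformation of $M_S(\lambda)$.*
3. *If $\lambda\in P$, then $M^q_S(\lambda)^{\mathcal Z}\cong U_{\mathcal Z}\otimes_{(\mathcal P_S)_{\mathcal Z}}\mathcal Zv$, and its $\mu$-weight space is projective of rank $\dim M_S(\lambda)_\mu$. Hence specializing $q$ to any non-zero element of any field preserves all weight multiplicities.*

*Proof.* The algebra $\mathcal P_S$ is non-negatively graded, with degree zero part $U^0$. So $\lambda$ defines a one-dimensional $\mathcal P_S$-module $\mathbb Kv$. The induced module $U\otimes_{\mathcal P_S}\mathbb Kv$ is free over $\mathcal N_S^-$. It has no weight $\lambda+\beta$ with $\beta\in S$, so it is a quotient of $M_S^q(\lambda)$.

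Conversely, by Proposition 4.1, $\mathcal N_S^+$ is generated by elements with weights in $S$. So $M^q_S(\lambda)$ is a quotient of the induced module. This proves part 1.

For $R=\mathbb A$ or $\mathcal Z$, consider the maps
$$(\mathcal N_S^-)_R\to U_R\otimes_{U_R^0}Rv\to U_R\otimes_{(\mathcal P_S)_R}Rv\to M_S^q(\lambda)^R .$$
By (4), the first module maps onto the third and the fourth. By part 1, the full composite is injective. So these three modules are isomorphic.

For $R=\mathbb A$, Proposition 4.1 now shows that the weight spaces are free. It also shows that the classical limit is free over $U(\mathfrak n_{-S})$, on a vector of weight $\lambda$ killed by $\mathfrak n_S$. This proves part 2.

For $R=\mathcal Z$, the second module is free by 1.3, with a homogeneous basis that is also a basis of $U\otimes_{U^0}\mathbb Kv$. The maps above exhibit $M_S^q(\lambda)^{\mathcal Z}$ as a graded direct summand of it. So its weight spaces are projective, and extending scalars to $\mathbb K$ recovers $M^q_S(\lambda)$. Their ranks are given by part 2. ∎

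Let $L^q_S(\lambda)$ be the unique irreducible quotient of $M^q_S(\lambda)$. Its classical limit is a non-zero quotient of $M_S(\lambda)$, and so maps onto $L_S(\lambda)$. Vectors whose classical limits are independent are themselves independent. Hence
$$\dim L_S(\lambda)_\mu\le\dim L^q_S(\lambda)_\mu .\tag{5}$$

## 5. Top layers of irreducible quotients

We now prove the reverse of (5) on the top layer. The construction of generators in the proof follows an idea of Sevenhant and Van den Bergh [SV].

**Proposition 5.1.** *Let $\mathfrak g$ be symmetrizable and $S=S_f$. If $f(\nu)=0$, then*
$$\dim L_S^q(\lambda)_{\lambda-\nu}=\dim L_S(\lambda)_{\lambda-\nu}<\infty .$$

*Proof.* Let $\mathcal B=\bigoplus_{f(\gamma)=0}(\mathcal N_S^+)_\gamma$. By Proposition 4.1, $\mathcal B_{\mathbb A}$ has weight spaces of finite rank and reduces to $U(\mathfrak l^+)$.

The PBW generators of $\mathcal B$ lie in the spaces $U_\beta\cap U_{(\operatorname{ht}\beta)}=U^0U^+_\beta$, with $\beta\in\Phi_+$. If $x=\sum K_hx_h$ lies in $\mathcal N^+_S$, with $x_h\in U^+$, then $\sum K_h\otimes K_hx_h=1\otimes x$. Hence $\mathcal B\subset U^+$.

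For $x\in U_\gamma^+$, write $\Delta x=\sum_\eta\Delta_\eta x$ with $\Delta_\eta x\in U^+_\eta\otimes U^+_{\gamma-\eta}K_\eta$. When $f(\gamma)=0$, we have
$$\mathcal B_\gamma=\{x\in U_\gamma^+\mid\Delta_\eta x=0\text{ whenever }f(\eta)<0\}.$$
In particular, $\mathcal B$ is defined over $\mathbb Q(q)$. By coassociativity, $\Delta_\eta\mathcal B_\gamma\subset\mathcal B_\eta\otimes\mathcal B_{\gamma-\eta}K_\eta$ when $f(\eta)=0$.

For $\gamma\neq 0$, let $D_\gamma=\sum_{\eta\ne0,\gamma}\mathcal B_\eta\mathcal B_{\gamma-\eta}$. By 1.4, $\mathcal B_\gamma$ is the direct sum of $D_\gamma$ and its orthogonal complement, and the complement has an orthogonal basis of non-isotropic vectors. The union $\{X_a\}$ of these bases generates $\mathcal B$. Let $\gamma_a$ be the weight of $X_a$, and put $Y_a=\omega X_a$.

By (1), $\Delta_\eta X_a=0$ if $f(\eta)=0$ and $\eta\ne0,\gamma_a$. Thus
$$\Delta X_a\equiv1\otimes X_a+X_a\otimes K_{\gamma_a},\qquad\Delta Y_a\equiv Y_a\otimes1+K_{\gamma_a}^{-1}\otimes Y_a,$$
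modulo terms whose first factor has $f>0$ and whose second factor has $f<0$. Such terms do not contribute to (2), since $\tau$ pairs only opposite weights. So (2) gives, after rescaling the $Y_a$,
$$[X_a,Y_b]=\delta_{ab}\frac{K_{\gamma_a}-K_{\gamma_a}^{-1}}{q-q^{-1}} .$$

The space $M_S^q(\lambda)_{\lambda-\nu}$ is spanned by the finitely many vectors $Y_{\mathbf b}v$, where $\mathbf b$ is a word of weight $\nu$. By Theorem 3.3, a vector in this space lies in the maximal submodule exactly when $\mathcal B_\nu$ kills it. So $\dim L^q_S(\lambda)_{\lambda-\nu}$ is the rank of the matrix of coefficients of $v$ in the vectors $X_{\mathbf a}Y_{\mathbf b}v$.

This matrix is a direct sum of matrices $G_q$ as in 1.5, with $m_{ab}=(\gamma_a|\gamma_b)$ and $\ell_a=(\lambda|\gamma_a)$. Its rank is therefore the rank of the direct sum of the corresponding matrices $G_1$.

On the classical side, choose an orthonormal basis of root vectors in the orthogonal complement of $[\mathfrak l^+,\mathfrak l^+]$ in $\mathfrak l^+$. For a member $x$ of weight $\gamma$ we have $[x,x^*]=h_\gamma$. For distinct members $x,x'$ we have $[x,x'^*]=0$. This is clear if their weights agree. If the bracket has positive weight, it lies in $\mathfrak l^+$ and satisfies
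$$([x,x'^*]\,|\,y)=(x\,|\,[x'^*,y])=0\qquad\text{for all }y\in\mathfrak l^-,$$
so it vanishes. The case of negative weight follows by applying $*$.

The rank of a linear map cannot increase under specialization. Applied to multiplication in $\mathcal B_{\mathbb A}$, this gives
$$\dim\mathcal B_\gamma/D_\gamma\le\dim(\mathfrak l^+/[\mathfrak l^+,\mathfrak l^+])_\gamma .$$
We may therefore choose distinct members $x_a$ of our basis with weights $\gamma_a$. The elements $x_a$ and $x_a^*$ obey the classical limits of the rules in 1.5. So the direct sum of the $G_1$ has rank at most $\dim L_S(\lambda)_{\lambda-\nu}$. Together with (5), this proves the proposition. ∎

## 6. Irreducible quotients for affine algebras

In this section $\mathfrak g$ is affine. We use the realization [K, Chapters 7 and 8]
$$\mathfrak g=\mathfrak g^\circ\oplus\mathbb Cc\oplus\mathbb Cd,\qquad\mathfrak g^\circ=\bigoplus_{j\in\mathbb Z}\mathfrak s_{\bar j}\otimes t^j .$$
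Here $\mathfrak s$ is a finite-dimensional simple Lie algebra, graded by a diagram automorphism of order $r\in\{1,2,3\}$.

Let $\dot I\subset I$ index the simple roots of $\mathfrak s_{\bar0}$. Every root has the form $\beta=\dot\beta+j\delta$. The non-zero $\dot\beta$ form a finite root system, possibly non-reduced, with base $\{\alpha_i\}_{i\in\dot I}$.

For $J\subset\dot I$, define $f_J:Q\to\mathbb Z$ to be $0$ on $\delta$ and on $\alpha_i$ for $i\in J$, and $1$ on $\alpha_i$ for $i\in\dot I\setminus J$. We write $S_J$, $L_J(\lambda)$ and $L_J^q(\lambda)$ for the objects attached to $S_{f_J}$. The following classification is from [JK, Fu1]; we include a short proof covering all types.

**Lemma 6.1.** *Every closed partition is conjugate under $W\times\{\pm1\}$ to some $S_J$.*

*Proof.* Choose an order defining $S$. After a change of sign and conjugation by the finite Weyl group, we have $\delta>0$ and $\alpha_i>0$ for $i\in\dot I$. Let $J$ consist of the $i\in\dot I$ with $\alpha_i<n\delta$ for some $n$. Then $S$ contains all roots with $f_J>0$.

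Put $\Psi=\Phi_+\cap\ker f_J$. The set $\Psi\setminus S$ is finite and consists of real roots. If it is non-empty, take $\beta$ in it of least height. Then $\beta$ is not a sum of two elements of $\Psi$. Since root strings are unbroken, $s_\beta$ permutes $\Psi\setminus\{\beta\}$. It also fixes $f_J$. So replacing $S$ by $s_\beta S$ decreases $|\Psi\setminus S|$, and we conclude by induction. ∎

At level zero it may be necessary to enlarge $J$. If $\lambda(c)\ne0$, put $J(\lambda)=J$. If $\lambda(c)=0$, obtain $J(\lambda)$ from $J$ by adjoining every $i\in\dot I\setminus J$ such that $\lambda(h_j)=0$ for all $j$ in the connected component of $i$ in $J\cup\{i\}$.

Repeating this operation adds nothing further. Also, $\lambda(h_j)=0$ throughout each component of $J(\lambda)$ that is not contained in $J$.

The next result concerns classical modules. It is known at non-zero level [Co, Fu4], and in the level zero cases of [Fu2, Fu3]. Our proof is uniform. Its use of high powers of $t$ to separate two tensor factors is an idea of Chari and Pressley [CP].

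**Proposition 6.2.** *Suppose $J(\lambda)=J$. Let $V$ be the top layer of $L_J(\lambda)$, with $f=f_J$. Then $L_J(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak p)}V$.*

*Proof.* Let $T$ be multiplication by $t^r$ on $\mathfrak g^\circ$. Modulo $\mathbb Cc$, it commutes with the adjoint action of $\mathfrak g^\circ$. There is a constant $\kappa\ne0$ such that
$$[Tx,y]-[x,Ty]=\kappa\,(Tx|y)\,c .\tag{6}$$

Suppose the induced module $U(\mathfrak u^-)\otimes V$ is reducible. A non-zero proper submodule meets $V$ trivially. So there is a non-zero weight vector $w=\sum u_k\otimes v_k$, outside $V$, with $\mathfrak u^+w=0$. Let $m\ge1$ be its degree in the PBW filtration.

*Step 1. The $\mathfrak l$-module $Z=\{\zeta\in\mathfrak u^-\otimes V\mid\mathfrak u^+\zeta=0\}$ is non-zero.*

Write $x^u$ for the right adjoint action, so that $xu=\sum u_{(1)}x^{u_{(2)}}$ in $U(\mathfrak g)$. Write $z_-$ and $z_0$ for the components of $z\in\mathfrak g$ in $\mathfrak u^-$ and $\mathfrak l$. For $x\in\mathfrak u^+$, put
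$$A(x)=\sum u_{k(1)}\otimes(x^{u_{k(2)}})_-\otimes v_k,\qquad B(x)=\sum u_{k(1)}\otimes(x^{u_{k(2)}})_0\,v_k .$$
Then $0=xw=\pi A(x)+B(x)$, where $\pi$ multiplies the first two factors.

For large $n$ we have $B(T^nx)=0$, since root vectors of $\mathfrak l$ of large degree in $t$ kill the $v_k$. So $\pi$ kills
$$A(T^nx)=(1\otimes T^n\otimes1)A(x).$$
Order a basis of root vectors of $\mathfrak u^-$ by increasing degree in $t$. For large $n$, the basis vectors in the second factor of $A(T^nx)$ come after all those occurring in the first. The PBW theorem then gives $A(T^nx)=0$. Thus $A(x)=0$, and consequently $B(x)=0$, for every $x\in\mathfrak u^+$.

Let $\phi$ be a linear form on $U(\mathfrak u^-)$ vanishing in PBW degrees at most $m-2$. Then
$$\zeta=\sum_k(\phi\otimes1)(\Delta u_k-u_k\otimes1)\otimes v_k$$
lies in $\mathfrak u^-\otimes V$. It is non-zero for a suitable $\phi$, because the leading symbol of $w$ has a non-zero partial derivative. Applying $\phi$ to the first factors of $A(x)$ and $B(x)$ gives $x\zeta=0$.

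*Step 2. We have $\lambda(c)=0$.*

Take a non-zero weight vector $\zeta=\sum y_j\otimes v_j$ in $Z$. Choose $h\in\sum_{i\in\dot I}\mathbb Ch_i$ with $\beta(h)=f(\beta)$ for all roots $\beta$. For large $n$, the vector $(T^nh)\zeta$ is a non-zero multiple of $\zeta_n=\sum T^ny_j\otimes v_j$. So $\zeta_n\in Z$. By (6),
$$0=(Tx)\zeta_n-x\zeta_{n+1}=\kappa\lambda(c)\sum_j(Tx|T^ny_j)\,v_j$$
for all $x\in\mathfrak u^+$. Since $\mathfrak u^+$ and $\mathfrak u^-$ are paired non-degenerately, $\lambda(c)=0$.

*Step 3. The $\mathfrak l$-module $Y=\{y\in\mathfrak u^-\mid y\otimes v\in Z\}$ is non-zero, where $v$ is the highest weight vector of $V$.*

By (6) and Step 2, $Z$ is stable under $T^{\pm1}\otimes1$. For $z\in\mathfrak l^+$, $\zeta\in Z$ and large $n$, we have
$$(T^nz)\zeta=(T^n\operatorname{ad}z\otimes1)\zeta .$$
So $Z$ is stable under $\operatorname{ad}z\otimes1$, and hence also under $1\otimes z$.

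Write a non-zero weight vector of $Z$ as $\sum y_j\otimes v_j$, with independent root vectors $y_j$ and non-zero weight vectors $v_j$. Number the terms so that $v_1$ lies deepest below $\lambda$ in height. Choose a homogeneous $u\in U(\mathfrak l^+)$ with $uv_1=v$. Then $uv_j\in\mathbb Cv$ for all $j$, so applying $1\otimes u$ produces a non-zero element of $Y\otimes v$.

*Step 4. The contradiction.*

The definition of $Y$ gives $[\mathfrak u^+,Y]\subset\mathfrak p$, and $(\lambda|\beta)=0$ for every weight $-\beta$ of $Y$. Choose $0\ne y\in Y_{-\beta}$ with $\operatorname{ht}\dot\beta$ minimal.

Put $\mathfrak m=\bigoplus_{\dot\gamma>0}\mathfrak g_\gamma$, where positivity refers to the finite root system. This is the loop algebra, twisted if $r>1$, of the positive nilpotent subalgebra of $\mathfrak s$. So $[\mathfrak m,\mathfrak m]$ contains $\mathfrak g_\beta$ unless $\dot\beta$ is simple.

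Suppose $x,x'\in\mathfrak m$ are root vectors whose weights sum to $\beta$. One of them, say $x'$, lies in $\mathfrak u^+$. Then $[y,x]$ lies in $\mathfrak u^-\cap(Y+\mathfrak p)=Y$, so it vanishes by minimality. Hence $(y|[x,x'])=0$. It follows that $\dot\beta=\alpha_i$ for some $i\in\dot I\setminus J$.

The weights of $Y$ are stable under the group $W_J$ generated by the simple reflections $s_j$, $j\in J$. Since $\lambda(c)=0$, the weight $\lambda$ is orthogonal to $W_J\alpha_i$. The span of this orbit contains $\alpha_j$ for every $j$ in the component of $i$ in $J\cup\{i\}$. So $i\in J(\lambda)\setminus J$, a contradiction. ∎

We can now prove the deformation theorem for irreducible quotients.

**Theorem 6.3.** *Let $\mathfrak g$ be any affine Kac-Moody algebra, $S$ any closed partition, and $\lambda$ any weight as in 1.2. Then $L_S^q(\lambda)$ is a flat deformation of $L_S(\lambda)$.*

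*More precisely, let $J\subset\dot I$, $J'=J(\lambda)$ and $f=f_{J'}$. Then $L^q_J(\lambda)\cong L^q_{J'}(\lambda)$. The top layer $V^q$ of the latter has the character of the irreducible $\mathfrak l$-module of highest weight $\lambda$, and the action map*
$$\mathcal N_f^-\otimes V^q\to L^q_{J'}(\lambda)$$
*is bijective.*

*Proof.* Lusztig's braid group automorphisms and $\omega$ preserve $U_{\mathbb A}$ and act on weights through $W\times\{\pm1\}$. So by Lemma 6.1 it suffices to treat $S=S_J$.

We first treat $J'$. Let $L^{\mathbb A}$ be the $\mathbb A$-form of $L^q_{J'}(\lambda)$, and let $V^{\mathbb A}$ be its top layer. Let $V$ be the top layer of $L_{J'}(\lambda)$. The weight spaces of $V^{\mathbb A}$ are finitely generated and torsion-free, hence free. By Proposition 5.1, the surjection $V^{\mathbb A}/(q-1)V^{\mathbb A}\to V$ is bijective.

By (4), the map
$$\psi:(\mathcal N_f^-)_{\mathbb A}\otimes_{\mathbb A}V^{\mathbb A}\to L^{\mathbb A}$$
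is onto. Reducing modulo $q-1$ and using Proposition 4.1, we obtain surjections
$$U(\mathfrak u^-)\otimes V\to L^{\mathbb A}/(q-1)L^{\mathbb A}\to L_{J'}(\lambda).$$
Their composite is bijective by Proposition 6.2, so both are bijective.

The source of $\psi$ is free and its target is torsion-free. A non-zero kernel would therefore contain a vector not divisible by $q-1$, which is impossible. So $\psi$ is bijective, and all the assertions about $J'$ follow.

It remains to compare $J$ with $J'$. Let $\beta\in S_J\setminus S_{J'}$. Then $f(\beta)=0$, and $\dot\beta$ is non-zero and supported on a component $C$ of $J'$ not contained in $J$. In particular, $\lambda(c)=0$ and $\lambda(h_i)=0$ for $i\in C$.

The real root spaces $\mathfrak g_\gamma$ with $\dot\gamma$ supported on $C$ generate an ideal $\mathfrak k$ of $\mathfrak l$, and $\lambda(\mathfrak k\cap\mathfrak h)=0$. The submodule $\mathfrak kV=U(\mathfrak l^-)\mathfrak kv$ does not have the weight $\lambda$, so it is zero. Thus all weights of $V$ vanish on the $h_i$, $i\in C$, whereas $\lambda+\beta$ does not.

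Hence $L_{J'}(\lambda)$ has no weight $\lambda+\beta$ with $\beta\in S_J$. The same holds for its flat deformation $L^q_{J'}(\lambda)$. Both are therefore irreducible modules of highest weight $\lambda$ for $S_J$, that is, they are $L_J(\lambda)$ and $L^q_J(\lambda)$. ∎

**Corollary 6.4.** *For affine $\mathfrak g$, the module $M_S^q(\lambda)$ is irreducible if and only if $M_S(\lambda)$ is irreducible.*

*Proof.* By Theorems 4.2 and 6.3, the map $M_S^q(\lambda)^{\mathbb A}\to L_S^q(\lambda)^{\mathbb A}$ is a surjection of free modules. Its kernel is therefore free, and reduces to the maximal submodule of $M_S(\lambda)$. ∎

For example, let $J=\emptyset$ and $\lambda(c)=0$. Then $J'=\{i\in\dot I\mid\lambda(h_i)=0\}$, the space $V^q$ is one-dimensional, and $L^q_\emptyset(\lambda)$ is free of rank one over $\mathcal N^-_{f_{J'}}$. The case $J'=\emptyset$ gives the irreducible reduced imaginary Verma modules of [FGM, Theorem 7.1] and [AFM].

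## 7. Algebras of indefinite type

The proof of Theorem 6.3 uses the loop realization, and we do not know whether the theorem holds in indefinite type. We can prove its numerical consequence for the partitions given by a hyperplane that cuts through the positive imaginary roots.

**Theorem 7.1.** *Let $\mathfrak g$ be indecomposable, and let $f:Q\to\mathbb R$ take both signs on $\Phi_+^{im}$. Then $L^q_{S_f}(\lambda)$ and $L_{S_f}(\lambda)$ have the same weight multiplicities, for every $\lambda$.*

*Proof.* Write $L^q$ and $L$ for the two modules, and let $\mu=\lambda-\nu$. By Proposition 5.1, we may assume $f(\nu)>0$. We may also assume $(\lambda|Q)\ne0$, since otherwise both modules are one-dimensional.

Suppose first that $f(Q)=\mathbb Zf(\nu)$ and $(\lambda|\ker f)=0$. Then both top layers are one-dimensional, and $(\lambda|\nu)\ne0$. Hence
$$\dim L^q_\mu\le\dim(\mathcal N_f^-)_{-\nu}=\dim\mathfrak g_{-\nu}\le\dim L_\mu ,$$
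and (5) gives equality. In all other cases we show that $L_\mu$ is infinite-dimensional, which suffices by (5).

The algebra $\mathfrak g$ has indefinite type. So the cone $\mathcal C=\bigcap_{w\in W}w\left(\sum\mathbb R_{\ge0}\alpha_i\right)$ has non-empty interior, and its interior lattice points are imaginary roots [K, Theorems 4.3 and 5.4]. The form is non-positive on $\mathcal C\times\mathcal C$, and no non-zero element of $\mathcal C$ is orthogonal to $Q$. Thus $(\xi|\beta)<0$ for $\xi$ interior and $0\ne\beta\in\mathcal C$. By hypothesis, $f$ vanishes at some interior point $\xi$.

We choose $\gamma_n\in Q$ at bounded distance from $n\xi$ such that, for large $n$,
$$0\le f(\gamma_n)<f(\nu),\qquad(\lambda|\gamma_n)\ne0 .$$

- If $f(Q)$ is discrete, take $\xi\in Q$ and $\gamma_n=n\xi+\eta$, where $0\le f(\eta)<f(\nu)$ and $(\lambda|\eta)\ne0$. Such an $\eta$ exists outside the case already treated.
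- If $f(Q)$ is dense, first arrange $0<f(\gamma_n)<f(\nu)/2$. The elements of $Q$ satisfying these inequalities generate $Q$, so one of them, $\eta$, has $(\lambda|\eta)\ne0$. Add $\eta$ to $\gamma_n$ when necessary.

For large $n$ we have $\gamma_n\in S_f$, and $\mathfrak g_{-\gamma_n}$ embeds in $L_{\lambda-\gamma_n}$.

Also $\gamma_n'=\nu-\gamma_n$ is a root of negative norm with $f(\gamma'_n)>0$. Take an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $x\in\mathfrak g_{\gamma'_n}$ and $y\in\mathfrak g_{-\gamma'_n}$. Since $x$ is locally nilpotent on $L$, a weight vector killed by $y$ has $h$-eigenvalue in $\mathbb Z_{\le0}$. On $L_{\lambda-\gamma_n}=L_{\mu+\gamma'_n}$ the eigenvalue is $2+2(\mu|\gamma_n')/(\gamma_n'|\gamma_n')$, which tends to $2$. So $y$ is injective there for large $n$, and
$$\dim L_\mu\ge\dim\mathfrak g_{\gamma_n}.$$

Finally, fix $\beta\in\Phi_+^{im}$. For large $n$, the element $\gamma=\gamma_n-\beta$ is a root different from $\beta$, with $(\gamma|\beta)<0$. For non-zero $x\in\mathfrak g_\gamma$ and $z\in\mathfrak g_\beta$,
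$$\|[x,z]\|^2=\|[x^*,z]\|^2-(\gamma|\beta)\|x\|^2\|z\|^2>0 .$$
So $\dim\mathfrak g_{\gamma_n}\ge\dim\mathfrak g_\beta$. Root multiplicities are unbounded, because $\mathfrak g$ does not have finite growth [K1]. Hence $L_\mu$ is infinite-dimensional. ∎

## References

[AFM] J.C. Arias, V. Futorny and K.C. Misra, *Representations of twisted quantum affine algebras*, arXiv:2608.17674.

[At] F.V. Atkinson, *Some aspects of Baxter's functional equation*, J. Math. Anal. Appl. **7** (1963), 1–30.

[CP] V. Chari and A. Pressley, *A new family of irreducible, integrable modules for affine Lie algebras*, Math. Ann. **277** (1987), 543–562.

[Co] B. Cox, *Verma modules induced from nonstandard Borel subalgebras*, Pacific J. Math. **165** (1994), 269–294.

[CFKM] B. Cox, V. Futorny, S.-J. Kang and D.J. Melville, *Quantum deformations of imaginary Verma modules*, Proc. London Math. Soc. **74** (1997), 52–80.

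[CFM] B. Cox, V. Futorny and K.C. Misra, *An imaginary PBW basis for quantum affine algebras of type 1*, arXiv:1307.2941.

[DFG] I. Dimitrov, V. Futorny and D. Grantcharov, *Parabolic sets of roots*, arXiv:0904.0041.

[EK] P. Etingof and D. Kazhdan, *Quantization of Lie bialgebras, part VI: quantization of generalized Kac-Moody algebras*, Transform. Groups **13** (2008), 527–539; arXiv:math/0004042.

[Fu1] V. Futorny, *The parabolic subsets of root systems and corresponding representations of affine Lie algebras*, Contemp. Math. **131** (1992), 45–52.

[Fu2] V. Futorny, *Imaginary Verma modules for affine Lie algebras*, Canad. Math. Bull. **37** (1994), 213–218.

[Fu3] V. Futorny, *Verma type modules of level zero for affine Lie algebras*, Trans. Amer. Math. Soc. **349** (1997), 2663–2685.

[Fu4] V. Futorny, *Representations of affine Lie algebras*, Queen's Papers in Pure and Applied Mathematics 106, Kingston, 1997.

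[FGM] V. Futorny, A.N. Grishkov and D.J. Melville, *Verma-type modules for quantum affine Lie algebras*, arXiv:math/0010322.

[FHW] V. Futorny, J.T. Hartwig and E.A. Wilson, *Quantum affine modules for non-twisted affine Kac-Moody algebras*, arXiv:1405.5273.

[FT] V. Futorny and S. Tantubay, *Whittaker constructions for quantum affine algebras*, arXiv:2606.04554.

[HK] J. Hong and S.-J. Kang, *Introduction to Quantum Groups and Crystal Bases*, Amer. Math. Soc., Providence, 2002.

[JK] H.P. Jakobsen and V.G. Kac, *A new class of unitarizable highest weight representations of infinite dimensional Lie algebras II*, J. Funct. Anal. **82** (1989), 69–90.

[K] V.G. Kac, *Infinite-dimensional Lie algebras*, 3rd edition, Cambridge University Press, 1990.

[K1] V.G. Kac, *Simple irreducible graded Lie algebras of finite growth*, Math. USSR-Izv. **2** (1968), 1271–1311.

[Lu1] G. Lusztig, *Quantum deformations of certain simple modules over enveloping algebras*, Adv. Math. **70** (1988), 237–249.

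[Lu2] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, Boston, 1993.

[N] A. Neguţ, *A new new coproduct on quantum loop algebras*, arXiv:2602.01130.

[R] M. Reineke, *The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli*, arXiv:math/0204059.

[SV] B. Sevenhant and M. Van den Bergh, *A relation between a conjecture of Kac and the structure of the Hall algebra*, J. Pure Appl. Algebra **160** (2001), 319–332.

[T] T. Tanisaki, *Killing forms, Harish-Chandra isomorphisms, and universal R-matrices for quantum algebras*, Internat. J. Modern Phys. A **7**, Suppl. 1B (1992), 941–961.
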